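\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\odisj}{\mathsf{OffsetDISJ}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Tight Bounds for Heavy Hitters in Turnstile Streams of Every Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much memory does it take to find heavy hitters in a stream with deletions, if the algorithm must never, or almost never, fail? For deterministic $\ell_2$ heavy hitters on streams of $L$ updates, Kamath, Price and Woodruff gave an algorithm using $O((L/\eps)^{2/3})$ words and a lower bound of $\Omega(\sqrt L/\eps)$ bits. We show that their algorithm is optimal up to the word size.

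More generally, we determine up to polylogarithmic factors the space needed to estimate all frequencies to within $\eps\|x\|_p$. The bound holds for every fixed $p\ge1$ and every accuracy $\eps$, universe size $n$, stream length $L$ and failure probability $\delta\ge0$. In particular:
\begin{enumerate}
\item for $p=2$ the answer is $\min\{n,\,L,\,(L/\eps)^{2/3},\,\eps^{-2}\log(1/\delta)\}$;
\item for $p=1$, Ganguly's deterministic $\Omega(\eps^{-2})$ bound holds already on streams of length $\eps^{-3}$, and this length is essentially the least possible;
\item for deterministic algorithms with constant $\eps$ and $n\ge L$, the answer is $L^{p/(p+1)}$ when $p\ge2$ and $L^{(2p-2)/(2p-1)}$ when $p\le2$.
\end{enumerate}
The lower bounds hold for one pass over a strict turnstile stream, and with a loss of a factor $r$ for $r$ passes over a general turnstile stream.

They come from a $k$-player extension of mostly set disjointness in which a public vector is subtracted from the players' sets. We prove a nearly tight $\Omega(\min\{nk,\,n\log(1/\delta)/k\})$ communication bound for it. The proof changes the inputs of all the players without changing the transcript, and uses Gaussian optimal transport to keep the side effects of these changes from adding up.
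\end{abstract}

\section{Introduction}

In a \emph{turnstile stream}, a vector $x\in\Z^n$ starts at zero and receives at most $L$ updates $x\leftarrow x\pm e_j$. The stream is \emph{strict} if $x\ge0$ throughout, and \emph{general} if there is no such promise. We study the $\eps$-$\ell_p$ heavy hitters problem in its point query form: with probability at least $1-\delta$, output $\hat x$ such that
\begin{equation}\label{eq:pq}
\|\hat x-x\|_\infty\le\eps\|x\|_p .
\end{equation}
The $O(\eps^{-p})$ largest entries of such an estimate include every $j$ with $|x_j|\ge3\eps\|x\|_p$.\footnote{One may also demand that no light item be reported. For constant $\eps$ and $p>1$ this entails estimating $\|x\|_p$, which takes linear space deterministically even without deletions~\cite{CK16}. So \eqref{eq:pq} and the list version in Theorem~\ref{thm:list} are the forms of interest for small $\delta$.}

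For moderate $\delta$ the problem is well understood. For example, \textsc{CountSketch}~\cite{CCF04} solves the case $p=2$ with $O(\eps^{-2}\log(n/\delta))$ words. Much less is known when $\delta$ is zero or exponentially small. There have been two approaches to lower bounds in this regime.

The first goes through linear sketches. Ganguly~\cite{Gan08,Gan09} showed that deterministic turnstile algorithms need $\Omega(n^{2-2/p}/\eps^2)$ space for $1\le p\le2$, as long as this is at most $n$. Li, Nakos and Woodruff~\cite{LNW18} proved bounds for linear sketches with small $\delta$. However, the classical reductions from algorithms to sketches~\cite{Gan08,LNW14,AHLW16} use enormously long streams, and on short streams no such reduction exists in general~\cite{KP20}. Jiang, Liu and Yu~\cite{JLY26} recently gave a one-pass reduction for streams whose length is a sufficiently large polynomial. It is not designed to find the dependence on $L$, and its applications to norm estimation with failure probability $\delta$ use streams of length $\mathrm{poly}(n/\delta)$.

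The second goes through communication complexity. Kamath, Price and Woodruff~\cite{KPW21} introduced mostly set disjointness, in which $k$ players hold subsets of $[n]$ that are disjoint, except possibly for one element held by half of the players. They proved an $\Omega(\min\{n,n\log(1/\delta)/k\})$ communication bound. They deduced that deterministic $\ell_2$ heavy hitters needs $\Omega(\sqrt n/\eps)$ bits on insertion-only streams of length $O(n)$. (See~\cite{SWZ26} for a recent application to $F_2$ estimation.) No insertion-only instance can give much more, because of the algorithm of Misra and Gries~\cite{MG82}.

The same paper~\cite[Section 6]{KPW21} showed that the length of the stream matters. Misra--Gries combined with exact sparse recovery achieves \eqref{eq:pq} for $p=2$ deterministically with $O((L/\eps)^{2/3})$ words, which beats every linear sketch when $L\ll\eps n^{3/2}$. To our knowledge, the gap between $L^{1/2}$ and $L^{2/3}$ has not been narrowed since. It leaves open whether deletions make heavy hitters polynomially harder on streams of linear length, and how long a stream must be before linear sketches become optimal.

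\subsection{Our Results}

We answer both questions, for all $p$ and $\delta$. Throughout, $p\ge1$ is fixed, hidden constants may depend on $p$, and we assume $n,L\ge2$, $0<\eps\le\frac12$ and $0\le\delta\le\frac13$. Let $\ell=\ln(1/\delta)$, which is infinite for deterministic algorithms. Define
\begin{equation}\label{eq:Sstar}
S^*=\max_{m\in\Z,\ 1\le m\le\min(n,L)}\ \min\left\{m,\ \ \frac{m^{1-2/p}\min(m,\ell)}{\eps^2},\ \ \frac{L}{\eps m^{1/p}}\right\}.
\end{equation}

\begin{theorem}\label{thm:main}
Consider the $\eps$-$\ell_p$ heavy hitters problem \eqref{eq:pq} with failure probability $\delta$ on streams of length at most $L$.
\begin{enumerate}
\item[(i)] In the general turnstile model, every $r$-pass algorithm uses $\Omega(S^*/r)$ bits.
\item[(ii)] In the strict turnstile model, every one-pass algorithm uses $\Omega(S^*/\log^2n)$ bits, and every deterministic one-pass algorithm uses $\Omega(S^*)$ bits.
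\item[(iii)] There is a one-pass general turnstile algorithm using $O(S^*\log^5(nL))$ bits. It is deterministic when $\delta=0$.
\end{enumerate}
\end{theorem}

Evaluating \eqref{eq:Sstar} gives the following values, up to constant factors.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
Setting & $S^*$\\ \hline
$p=2$ & $\min\{n,\ L,\ \ell/\eps^2,\ (L/\eps)^{2/3}\}$\\
$p=1$ & $\min\{n,\ L,\ 1/\eps^2,\ \sqrt\ell/\eps,\ \sqrt{L/\eps}\}$\\
$p\ge2$, $\delta=0$ & $\min\{n,\ L,\ (L/\eps)^{p/(p+1)}\}$\\
$1\le p\le2$, $\delta=0$, constant $\eps$ & $\min\{n^{2-2/p},\ L^{(2p-2)/(2p-1)}\}$
\end{tabular}
\end{center}
So the algorithm of~\cite{KPW21} is optimal up to the difference between bits and words. For constant $\eps$, deterministic $\ell_2$ heavy hitters needs $\Omega(n)$ bits as soon as $L\ge n^{3/2}$. For every $\delta$, one of that algorithm, \textsc{CountSketch} and storing $x$ is nearly optimal.

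The lower bounds allow non-uniform algorithms with free access to random bits. Part~(iii) is proved in the same model, with no claim about running time. We have not tried to optimize the logarithmic factors.

\paragraph{Listing the Heavy Hitters.}
The $L^{2/3}$ bound does not rely on having to estimate frequencies.

\begin{theorem}\label{thm:list}
For every $c\ge1$ there is a constant $C$ such that the following holds whenever $S^\circ=\min\{n,(L/\eps)^{2/3}\}$ is at least $C\eps^{-2}\log n$. Suppose a deterministic one-pass algorithm for strict turnstile streams of length at most $L$ outputs at most $c/\eps^2$ items, including every $j$ with $x_j\ge\eps\|x\|_2>0$. Then it uses $\Omega(S^\circ/\log^{1/3}n)$ bits.
\end{theorem}

\paragraph{Communication Complexity.}
The hard instances come from the following problem. Let $C$ be a large absolute constant, and call $v\in\Z^n$ \emph{flat} if $\|v\|_\infty\le k/100$ and $\|v\|_2\le C\sqrt n$.

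\begin{definition}
In $\odisj_{n,k}$, each player $u\in[k]$ holds a set $X_u\subseteq[n]$, and all players know a vector $\theta\in\Z^n$. Let $x=\sum_u\mathbf 1_{X_u}-\theta$. The players must distinguish two cases.
\begin{itemize}
\item \textbf{NO:} $x$ is flat.
\item \textbf{YES:} $x-Be_i$ is flat for some $i\in[n]$ and some $B\ge k/10$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:comm}
For $C\sqrt{\log n}\le k\le\sqrt n$, every blackboard protocol for $\odisj_{n,k}$ with failure probability $\delta$ uses $\Omega(\min\{nk,\ n\ell/k\})$ bits.
\end{theorem}

Mostly set disjointness is a special case with $\theta=0$, and its complexity never exceeds $O(n\log k)$~\cite{KPW21}. With an offset, the complexity keeps growing with $\ell$ until it reaches the total input size $nk$. Theorem~\ref{thm:comm} is tight up to $O(\log^2n)$, since each player can write down either its set or a \textsc{CountSketch} of it.

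\paragraph{Frequency Moments.}
For $p>2$, the bound $\Omega(n^{1-2/p}\ell/r)$ of~\cite{KPW21} stops growing at $\ell=n^{1/p}$. With deletions we extend it to the whole range of $\delta$.

\begin{theorem}\label{thm:fp}
Let $p>2$. Every $r$-pass general turnstile algorithm that approximates $\|x\|_p$ within a factor $2$ with failure probability $\delta$ uses $\Omega(\min\{n,\ n^{1-2/p}\ell\}/r)$ bits, even on streams of length $O(n^{1+1/p})$.
\end{theorem}

The corresponding bound in~\cite{JLY26} is sharper in its logarithmic factors and also treats $(1+\eps)$-approximation. It applies to one pass, streams of length $\mathrm{poly}(n/\delta)$, and $\ell\le n^{c_p}$ for a small constant $c_p$.

\subsection{Our Techniques}

Take $p=2$, constant $\eps$, and a deterministic algorithm with far fewer than $m$ bits. Let $k$ players each insert a random subset of $[m]$, and fix the memory states between them. For a typical item $i$, most players who lack $i$ could switch to a set containing $i$ without affecting these states. If they all switch, the frequency of $i$ rises by $\Omega(k)$ unnoticed. Deleting the common part of the two streams then exposes a spike.

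The difficulty is that each switch may have to change $\Omega(m)$ other coordinates, for instance when the memory holds parity checks. Unrelated changes add up to a vector of norm $\sqrt{km}$, so the spike is heavy only if $k\gtrsim m$. The stream then has length $m^2$, and we have merely recovered the $\sqrt L$ bound. To reach $L^{2/3}$ we need $k\approx\sqrt m$. So the side effects of all $k$ switches must cancel, leaving a vector not much longer than the side effect of one.

We arrange this with an auxiliary Gaussian vector $g$. Given a player's input $a$, form $w=a+g$, resample $a'$ from the conditional law of $a$ given $w$, and put $g'=w-a'$. Then $g'$ is again Gaussian and $a'-a=g-g'$. If $g'$ is passed on to the next player, the changes telescope. Forcing $a'$ to contain $i$ disturbs the law of $g'$, but only by $O(1)$ in relative entropy. By Talagrand's transportation inequality, we can then make $g'$ exactly Gaussian again by moving it a Euclidean distance $O(1)$, regardless of the dimension. The total side effect is therefore $O(\sqrt m+k)$. Treating the players in groups of $J$ with disjoint sets improves this to $O(\sqrt m+k/\sqrt J)$.

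For randomized and multi-pass algorithms, the modified input must also be reasonably likely under a fixed distribution, and the transcript may depend on the deletions. We therefore make $g$ part of the actual noise in the deleted vector. Further small Gaussians absorb the transportation steps. Conditioning on the deleted vector makes all these variables dependent, but revealing suitable noisy copies of them restores independence for one group at a time. The groups are then glued together as a Markov chain.

Several ingredients come from earlier work. The distribution within a group is the usual one for disjointness~\cite{BJKS04,KPW21}. Streams of independent blocks followed by a correcting block are used in~\cite{HLY19,JLY26}, where they are analyzed by Fourier methods. Controlling a sum by preserving a Gaussian law is the idea of the Gaussian fixed point walk in discrepancy theory~\cite{LSS22}, which follows~\cite{ALS21}. Spending Gaussian noise to convert a displacement into a divergence appears in privacy amplification by iteration~\cite{FMTT18}. Conditioning on noisy copies is in the spirit of stochastic localization~\cite{Eld13}.

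\section{Preliminaries}

An algorithm with $S$ bits of space has $2^S$ states and a read-only random string. Its output is a function of the final state and that string. We regard its transitions as defined on every stream, although it need only be correct on legal ones. Running $O(1+\ell'/\ell)$ independent copies and taking the coordinatewise median reduces the failure probability from $e^{-\ell}$ to $e^{-\ell'}$. Majority vote does the same for protocols.

In a deterministic blackboard protocol with a public input, fix the public input and a transcript. The private inputs producing that transcript form a rectangle, that is, a product of one set per player.

Floors, absolute values, minima, positive parts and inequalities of vectors are taken coordinatewise. Entropy is measured in nats. For a probability measure $\mu$ and a \emph{finite} measure $\rho$, let $\KL(\mu\|\rho)=\int\ln\frac{d\mu}{d\rho}\,d\mu$. This quantity obeys the chain rule and the data processing inequality, is jointly convex, and can only decrease when $\rho$ increases. It is at least $-\ln|\rho|$, where $|\rho|$ is the total mass. If $\rho$ is a probability measure, then for every event $\cE$,
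\begin{equation}\label{eq:event}
\mu(\cE)\le\frac{\KL(\mu\|\rho)+\ln2}{\ln(1/\rho(\cE))}.
\end{equation}
We write random variables in place of their laws when convenient. Two Gaussians with covariance $vI$ whose means differ by $e$ have divergence $\|e\|_2^2/(2v)$.

\begin{theorem}[Talagrand~\cite{Tal96}]\label{thm:T2}
Let $\Gamma$ be a Gaussian measure on $\R^m$ with covariance $vI$. Every random vector $U$ can be coupled with a vector $G\sim\Gamma$ so that $\E\|U-G\|_2^2\le2v\,\KL(U\|\Gamma)$.
\end{theorem}

The coupling is given by an explicit triangular map, so it can be chosen measurably when we apply the theorem to conditional laws.

\section{Communication Lower Bound for Offset Disjointness}

\subsection{The Hard Distribution}

Fix integers $m,J,T\ge1$, and let $k=JT$ and $\sigma=30$. There are $T$ groups of $J$ players, indexed by $(t,u)\in[T]\times[J]$. We define two distributions.
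\begin{itemize}
\item Under $P$, draw independently and uniformly $a_t\in\{0,1\}^m$ and $D_t\in[J]^m$ for each group $t$. We call $D_{t,j}$ the \emph{owner} of item $j$ in group $t$. Player $(t,u)$ receives
\[
X_{t,u}=\{j:\ a_{t,j}=1,\ D_{t,j}=u\}.
\]
Let $y=\sum_ta_t+N$, where $N\sim\cN(0,5\sigma^2I_m)$ is independent. The public input is $\fl y$.
\item Under $Q$, draw $(D,a,y)$ from $P$, and draw independently and uniformly $i\in[m]$ and $b\in\{0,1\}^{T\times J}$. The inputs are as above, except that $i$ is added to $X_{t,u}$ whenever $b_{t,u}=1$.
\end{itemize}
All our lower bounds follow from the next theorem. We write $|b|$ for the number of ones in $b$.

\begin{theorem}\label{thm:coupling}
Consider a deterministic blackboard protocol that always writes at most $mT/2400$ bits. Let $(D,a,y)\sim P$, and let $i\in[m]$ be uniform and independent of it. One can define $(a',b)$ jointly with these variables so that:
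\begin{enumerate}
\item[(a)] with public input $\fl y$, the sets $X$ built from $(D,a)$ and the sets $X'$ built from $(D,a',i,b)$ produce the same transcript;
\item[(b)] $\E|b|\ge0.44k$, and $b_t=0$ whenever $a'_{t,i}=1$;
\item[(c)] $\KL\big((D,a',y,i,b)\,\|\,Q\big)\le6kT$.
\end{enumerate}
\end{theorem}

The bound in (c) does not depend on $m$. To prove the theorem, split the noise into independent parts,
\[
N=g+z_1+\dots+z_T+\zeta_1+\zeta_2+\zeta_3,\qquad
g,\zeta_1,\zeta_2,\zeta_3\sim\cN(0,\sigma^2I),\quad z_t\sim\cN\big(0,\tfrac{\sigma^2}{T}I\big).
\]
Set $Y_0=g$ and $Y_t=Y_{t-1}+a_t+z_t$, so that $y=Y_T+\zeta_1+\zeta_2+\zeta_3$. Write $\xi=(a,g,z,\zeta)$. Let $\Pi$ be the transcript under $P$, and let $V=(D,y,\Pi)$.

The value of $V$ determines the rectangle $\prod_{t,u}A_{t,u}$ of the transcript. Given $V$ and $i$, let $\chi_t(a_t,b_t)$ be the indicator that every set of group $t$ built from $(D_t,a_t,i,b_t)$ lies in its side $A_{t,u}$. Define a finite measure on pairs $(\xi,b)$ by
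\begin{equation}\label{eq:rho}
\rho(d\xi,b)=\frac{\prod_t\chi_t(a_t,b_t)}{P(\Pi\mid D,y)}\ P(d\xi\mid D,y).
\end{equation}
Its restriction to $b=0$ is the probability measure $P(\cdot\mid V)$. Let $\rho_t$ be obtained by restricting $\rho$ to the set where $b_{t'}=0$ for all $t'\ne t$, and then projecting onto $(Y_{t-1},a_t,b_t,Y_t)$.

\subsection{Changing the Input of a Single Group}

Fix a group $t$, and let $c_t$ be the expected number of bits that its players write under $P$. Define
\[
\alpha=a_t+\zeta_1,\qquad\beta=g+\zeta_2,\qquad\eta=z_t+\zeta_3,\qquad
\Lambda=\big(\alpha,\beta,\eta,(a_{t'},z_{t'})_{t'\ne t}\big),\qquad w=a_t+g .
\]
Note that $\Lambda$ determines $y$. Given $(D,\Lambda,a_{t,i})$, the vectors $a_t$, $g$ and $z_t$ are independent. The first has a product law $\omega$ on $\{0,1\}^m$, and the other two have the laws
\[
\Gamma=\cN\Big(\frac\beta2,\frac{\sigma^2}2I\Big),\qquad
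\Gamma'=\cN\Big(\frac\eta{T+1},\frac{\sigma^2}{T+1}I\Big).
\]
Conditioning further on $\Pi$ only restricts $a_t$ to the set $\{\chi_t(\cdot,0)=1\}$. Let $\omega_w$ be the law of $a_t$ given $(D,\Lambda,a_{t,i},w)$, without conditioning on $\Pi$. It is also a product law.

For $u\in[J]$, let $A_u^0$ be the set of values of $a_t$ for which $X_{t,u}\setminus\{i\}\in A_{t,u}$. Let $A_u^1$ be the set for which $X_{t,u}\cup\{i\}\in A_{t,u}$. Both depend only on the coordinates $j\ne i$ owned by $u$. Put
\[
R_u=\frac{\omega(A_u^1)}{\omega(A_u^0)},\qquad R_u(w)=\frac{\omega_w(A_u^1)}{\omega_w(A_u^0)},
\]
and call $u$ \emph{free} if $R_u\le4$ and $R_u(w)\ge1/4$. These ratios do not involve the $i$th factor of $\omega$ or $\omega_w$. Define $\hat b\in\{0,1\}^J$ by setting $\hat b_u=1$ exactly when $a_{t,i}=0$ and $u$ is free.

\begin{lemma}\label{lem:free}
For uniform $i$, we have $\E|\hat b|\ge J\,(0.47-72c_t/m)$.
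\end{lemma}

\begin{proof}
The variables $(D,\Lambda,w)$ carry information about $a_t$ only through $\alpha$ and $w-\beta/2$. These are copies of $a_t$ with independent Gaussian noise of variances $\sigma^2$ and $\sigma^2/2$. Comparing them with Gaussians centered at $(\frac12,\dots,\frac12)$ gives
\[
I(a_t;D,\Lambda,w)\le\frac m8\Big(\frac1{\sigma^2}+\frac2{\sigma^2}\Big)=\frac m{2400}.
\]
Given $(D,\Lambda)$, the public input and the inputs of the other groups are fixed. The bits written by group $t$ then form a prefix-free encoding of $\Pi$, so $H(\Pi\mid D,\Lambda)\le c_t$. By subadditivity of entropy,
\[
\E_i\big[\ln2-H(a_{t,i}\mid V,\Lambda,w)\big]\le\frac{I(a_t;V,\Lambda,w)}m\le\iota,
\qquad\text{where }\iota=\frac1{2400}+\frac{c_t}m .
\]
The same bound holds under any coarser conditioning. By Pinsker's inequality, a bit whose odds lie outside $[\frac12,2]$ has entropy at most $\ln2-\frac1{18}$. So with probability at least $1-72\iota$, the odds of $a_{t,i}=1$ lie in $[\frac12,2]$ under each of the four conditionings
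\[
\Lambda,\qquad(V,\Lambda),\qquad(\Lambda,w),\qquad(V,\Lambda,w).
\]
Let $u=D_{t,i}$. By Bayes' rule, the second odds divided by the first equals $R_u$, and the fourth divided by the third equals $R_u(w)$. Hence the owner of $i$ is free with probability at least $1-72\iota$.

Finally, condition on $a_{t,i}=0$. Then $D_{t,i}$ affects neither the inputs nor the sets $A_u^0,A_u^1$, so it is uniform and independent of the set of free players. Therefore
\[
\E|\hat b|/J=\Pr[a_{t,i}=0\text{ and }D_{t,i}\text{ is free}]\ge\tfrac12-72\iota.\qedhere
\]
\end{proof}

We now give item $i$ to the free players, while preserving the laws of the partial sums on both sides of the group.

\begin{lemma}\label{lem:local}
For each $i$ and almost every $V$, there is a probability distribution $\mu_t$ on tuples $(Y_{t-1},a_t,b_t,Y_t)$ such that:
\begin{enumerate}
\item[(1)] each of $Y_{t-1}$ and $Y_t$ has the same law under $\mu_t$ as under $P(\cdot\mid V)$;
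\item[(2)] $b_t$ has the law of $\hat b$ given $V$, and $b_t=0$ whenever $a_{t,i}=1$;
\item[(3)] $\KL(\mu_t\|\rho_t)\le J\ln4+3JT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $(V,\Lambda,a_{t,i})$. We will construct $(a',g'',z')$ with
\begin{equation}\label{eq:local}
a'_i=a_{t,i},\qquad g''\sim\Gamma,\qquad a'+g''+z'=a_t+g+z_t,
\end{equation}
together with a measure $\nu$ on $\{0,1\}^m\times\{0,1\}^J$, such that
\begin{equation}\label{eq:localKL}
\nu(a,b)\le\frac{\omega(a)\chi_t(a,b)}{\omega\{\chi_t(\cdot,0)=1\}},\qquad
\KL\big((a',\hat b,g'',z')\,\|\,\nu\otimes\Gamma\otimes\Gamma'\big)\le J\ln4+3JT.
\end{equation}
If $a_{t,i}=1$, change nothing and let $\nu$ be the law of $(a_t,0)$. The divergence is then zero. So suppose $a_{t,i}=0$. In this case $\chi_t(\cdot,b)$ is the indicator of $\cA^b=\bigcap_uA_u^{b_u}$.

\emph{Resampling.} Under our conditioning, $\hat b$ is a function of $w$. Draw $a'\sim\omega_w(\cdot\mid\cA^{\hat b})$ with fresh randomness, and set $g'=w-a'$. Define
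\[
\nu(a,b)=\frac{\omega(a)\mathbf 1[a\in\cA^b]}{\omega(\cA^0)}
\]
if $b$ is supported on $\{u:R_u\le4\}$, and $\nu(a,b)=0$ otherwise. Different players own disjoint coordinates, so
\[
|\nu|=\prod_{u:R_u\le4}(1+R_u)\le5^J.
\]
Write $\Gamma$ also for its density, and let $\bar\omega(w)=\sum_a\omega(a)\Gamma(w-a)$. Then $\bar\omega(w)\omega_w(a)=\omega(a)\Gamma(w-a)$, and under our conditioning $w$ has density $\bar\omega(w)\omega_w(\cA^0)/\omega(\cA^0)$. So the density of $(a',\hat b,g')$ at the point $(a,b,w-a)$ is
\[
\frac{\omega(a)\mathbf 1[a\in\cA^b]}{\omega(\cA^0)}\ \Gamma(w-a)\cdot\mathbf 1[b=\hat b(w)]\prod_{u:b_u=1}\frac1{R_u(w)}
\ \le\ 4^J\,\nu(a,b)\,\Gamma(w-a).
\]
Let $\kappa$ be the expected divergence from $\Gamma$ of the law of $g'$ given $(a',\hat b)$. The chain rule gives
\[
\KL\big((a',\hat b)\|\nu\big)+\kappa\le J\ln4 .
\]
The first term is at least $-J\ln5$, and $\kappa\ge0$. Hence $\KL((a',\hat b)\|\nu)\le J\ln4$ and $\kappa\le J\ln20\le3J$.

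\emph{Restoring the Gaussian.} Apply Theorem~\ref{thm:T2} to $g'$, separately for each value of $(a',\hat b)$. This gives $g''\sim\Gamma$, independent of $(a',\hat b)$, with $\E\|g'-g''\|_2^2\le\sigma^2\kappa\le3\sigma^2J$. Set $z'=z_t+g'-g''$, so that \eqref{eq:local} holds. The vector $z_t\sim\Gamma'$ is independent of $(a',\hat b,g',g'')$. By convexity, the expected divergence from $\Gamma'$ of the law of $z'$ given $(a',\hat b,g'')$ is at most
\[
\frac{T+1}{2\sigma^2}\,\E\|g'-g''\|_2^2\le3JT.
\]
The chain rule now gives \eqref{eq:localKL}.

\emph{Averaging.} Let $Y'=g''+\sum_{t'<t}(a_{t'}+z_{t'})$, and let $\mu_t$ be the law of $(Y',a',\hat b,Y'+a'+z')$ given $V$ alone. By \eqref{eq:local}, the first entry has the law of $Y_{t-1}$ and the last entry equals $Y_t$. This proves (1), and (2) holds by construction.

With respect to its law given $(D,y)$, the law of $(\Lambda,a_{t,i})$ given $V$ has density
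\[
\frac{\omega\{\chi_t(\cdot,0)=1\}\ \prod_{t'\ne t}\chi_{t'}(a_{t'},0)}{P(\Pi\mid D,y)} .
\]
The first factor cancels the denominator in \eqref{eq:localKL}. Comparing with \eqref{eq:rho}, we see that mapping the measures $\nu\otimes\Gamma\otimes\Gamma'$ to $(Y_{t-1},a_t,b_t,Y_t)$ and averaging them gives a measure that is at most $\rho_t$. So (3) follows from \eqref{eq:localKL} by data processing and joint convexity.
\end{proof}

\subsection{Combining the Groups}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Fix $V$ and $i$, and project $\rho$ onto the path $(Y_0,a_1,b_1,Y_1,\dots,a_T,b_T,Y_T)$. Let $\varphi_v$ be the density of $\cN(0,vI)$. The projected density factors as $f_0(Y_0)\,\psi_1\cdots\psi_T\,\bar f_T(Y_T)$, where
\[
f_0\propto\varphi_{\sigma^2},\qquad
\psi_t=\chi_t(a_t,b_t)\,\varphi_{\sigma^2/T}(Y_t-Y_{t-1}-a_t),\qquad
\bar f_T(Y_T)=\varphi_{3\sigma^2}(y-Y_T).
\]
Let $f_t(Y_t)$ be the integral of $f_0\psi_1\cdots\psi_t$ over all variables other than $Y_t$, with $b$ fixed to $0$. Define $\bar f_t(Y_t)$ from $\psi_{t+1}\cdots\psi_T\bar f_T$ in the same way. Then $\rho_t=f_{t-1}\psi_t\bar f_t$, and the density of $Y_t$ under $P(\cdot\mid V)$ is $p_t=f_t\bar f_t>0$.

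By Lemma~\ref{lem:local}(1), the distributions $\mu_1,\dots,\mu_T$ glue into a Markov chain $\mu$ on paths: draw from $\mu_1$, then from $\mu_2$ given $Y_1$, and so on. The $t$th segment of $\mu$ has law $\mu_t$. In terms of densities,
\[
\mu=\frac{\mu_1\cdots\mu_T}{p_1(Y_1)\cdots p_{T-1}(Y_{T-1})},\qquad
\rho=\frac{\rho_1\cdots\rho_T}{p_1(Y_1)\cdots p_{T-1}(Y_{T-1})}.
\]
It follows that
\[
\KL(\mu\|\rho)=\sum_t\KL(\mu_t\|\rho_t)\le k\ln4+3kT.
\]

Given $(D,a,y)$ and $i$, draw a path from $\mu$ and let $(a',b)$ be its discrete part. Since $\mu$ is absolutely continuous with respect to $\rho$, the sets $X'$ lie in the rectangle of $\Pi$. This is (a). Lemma~\ref{lem:free}, Lemma~\ref{lem:local}(2) and $\sum_tc_t\le mT/2400$ give (b).

For (c), fix $(D,y,i)$, which has the same law as under $Q$. The law of the new path is the average of $\mu$ over $\Pi\sim P(\cdot\mid D,y)$. Rectangles of distinct transcripts are disjoint. So by \eqref{eq:rho}, the same average of $2^{-k}\rho$ is at most the law of the path under $Q$ given $(D,y,i)$. By joint convexity and data processing, the divergence in (c) is at most $k\ln2+k\ln4+3kT\le6kT$.
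\end{proof}

We use the theorem in the following form. Let $Z=\sum_{t,u}\mathbf 1_{X_{t,u}}$ and $Z'=\sum_{t,u}\mathbf 1_{X'_{t,u}}$. Both have $\ell_1$ norm at most $mT+k$.

\begin{lemma}\label{lem:pair}
There is a constant $C_0=C_0(p)$ such that the following holds with $\lambda_m=\lceil C_0\sqrt{\ln2m}\,\rceil$. In the setting of Theorem~\ref{thm:coupling}, let $\cE$ be a set of inputs with $P(\cE)+Q(\cE)\le e^{-700kT}$. With probability at least $1/4$, neither $(X,\fl y)$ nor $(X',\fl y)$ lies in $\cE$, and
\[
Z=y-N,\qquad Z'=y-G-E+Be_i,
\]
where $B\ge k/8$, $\|E\|_2\le C_0k/\sqrt J$, and
\[
\|N\|_p,\|G\|_p\le C_0m^{1/p},\qquad\|N\|_\infty,\|G\|_\infty\le\lambda_m,\qquad|N_i|,|G_i|\le C_0 .
\]
We call such an outcome \emph{good}.
\end{lemma}

\begin{proof}
Let $B=|b|$ and $N'=y-\sum_ta'_t$. By (b), $Z'=y-N'+Be_i$. Since $B\le k$, we also get $\Pr[B\ge k/8]\ge(0.44-\frac18)/\frac78=0.36$.

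By (c) and data processing, the law of $N'$ given $i$ has expected divergence at most $6kT$ from $\cN(0,5\sigma^2I)$. Theorem~\ref{thm:T2} writes $N'=G+E$, where $G\sim\cN(0,5\sigma^2I)$ is independent of $i$ and $\E\|E\|_2^2\le60\sigma^2k^2/J$. For large $C_0$, Markov's inequality and Gaussian tail bounds show that the stated norm bounds all hold except with probability $0.01$.

Finally, $(X,\fl y)\in\cE$ has probability at most $e^{-700}$. By \eqref{eq:event}, $(X',\fl y)\in\cE$ has probability at most $(6kT+\ln2)/(700kT)\le0.01$.
\end{proof}

In each application, $\cE$ is the set of inputs on which an error occurs. If every input lies in $\cE$ with probability at most $\frac12e^{-700kT}$ over the coins, then by averaging we can fix the coins so that Lemma~\ref{lem:pair} applies. Subtracting the public input from a good outcome gives the vectors
\begin{equation}\label{eq:final}
Z-\fl y=-\fl N,\qquad Z'-\fl y=Be_i-\fl{G+E}.
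\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Take $p=2$, $m=n$, $J=\lceil(200C_0)^2\rceil$ and $T=\fl{k/J}$. The remaining players, fewer than $J$, get empty sets. Let $\theta=\fl y$. If $C$ is large enough, then $JT/8\ge k/10$ and $\lambda_n+1\le k/200$. Also $\|E\|_2\le k/200\le\sqrt n$. So by \eqref{eq:final}, a good outcome consists of a NO instance and a YES instance with the same transcript.

Repeat the given protocol $O(1+k^2/\ell)$ times and fix its coins as above. If the result wrote at most $nT/2400$ bits, it would be correct on both instances of a good outcome, which is impossible. Hence the original protocol uses $\Omega(nk/(1+k^2/\ell))$ bits.
\end{proof}

\section{Lower Bounds for $\ell_p$ Heavy Hitters}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
We treat three cases together: general streams, strict streams with a deterministic algorithm, and strict streams with a randomized algorithm. In the last two, $r=1$. Every algorithm needs at least one bit, so we may assume that $S^*$ exceeds a large constant, or a large constant times $\log^2n$ in the third case.

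\emph{Parameters.} Let $C_1=C_0+3$. Divide the maximizer in \eqref{eq:Sstar} by $4C_1$ and round down to get $m$. This changes each of the three terms by at most a constant factor. So $m\le\min\{n,L/(4C_1)\}$, and
\[
\min\Big\{s,\frac{m\ell}{h^2}\Big\}=\Omega(S^*),\qquad\text{where}\quad h=\eps m^{1/p},\quad s=\min\Big\{m,\frac{m^2}{h^2},\frac Lh\Big\}.
\]
Let $\lambda=\lambda_m$ in the third case and $\lambda=1$ otherwise. For a large constant $K$, set
\[
J=\lceil K^2\lambda m/s\rceil,\qquad T=\lceil K\lambda h/J\rceil,\qquad k=JT.
\]
Since $h\le m\le L$, we have $m/s\le\max(1,h)\le L/s$. Consequently
\begin{equation}\label{eq:params}
J\ge K^2\max(1,h^2/m),\qquad K\lambda\max(1,h)\le k\le3K^2\lambda\max(1,h),\qquad mT\le m+L/K .
\end{equation}
By our assumption on $S^*$ we have $s\ge3K^3\lambda$, and so $k\le L/K$. The streams that we build from a good outcome will have length at most $C_1(mT+k)$, which is at most $L$.

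Amplify the algorithm as specified below, and let $S'$ be its new space. Suppose for contradiction that $rS'\le m/(2400J)$. The players insert their sets in turn, each writing the memory state on the blackboard. This takes at most $rkS'\le mT/2400$ bits. In each case we will use a good outcome to find two legal streams on which the algorithm is correct and gives the same output. Their final vectors $x$ and $x'$ will satisfy
\begin{equation}\label{eq:goal}
x'-x=Be_i+N-G-E,\qquad\|x\|_p\le(2C_0+2)\lambda m^{1/p}+\|E\|_p .
\end{equation}

\emph{General streams.} In each pass, the last player also subtracts $\fl y$. Amplify the algorithm to failure probability $\frac12e^{-700kT}$. Let $\cE$ be the set of inputs whose stream has length at most $L$ and causes an error, fix the coins, and take a good outcome. Since $\|\fl y\|_1\le mT+(C_0+1)m$, both streams are legal. Their final vectors are given by \eqref{eq:final}, so \eqref{eq:goal} holds.

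\emph{Strict streams, deterministic algorithms.} Take a good outcome with $\cE$ empty. The algorithm is in the same state after inserting $X$ as after inserting $X'$. Append the deletion of $\min(Z,Z')$ to both streams. They are strict, and $x=(Z-Z')_+\le|N|+|G|+|E|$. This gives \eqref{eq:goal}.

\emph{Strict streams, randomized algorithms.} Let $v=(\fl y-\lambda)_+$, and let
\[
\mathcal Q=\{q\in\Z_{\ge0}^m:\ \|q\|_1\le C_0^2kT\},\qquad\text{so that}\quad|\mathcal Q|\le(m+1)^{C_0^2kT}.
\]
Put an input in $\cE$ if, for some $q\in\mathcal Q$ with $q\le v$, inserting its sets and then deleting $v-q$ is a legal stream that causes an error. Amplify the algorithm to failure probability $\frac12e^{-700kT}/|\mathcal Q|$, fix the coins, and take a good outcome.

Since $\|N\|_\infty\le\lambda$ and $Z\ge0$, we have $Z\ge v$. Let $q=(v-Z')_+$. Since $\|G\|_\infty\le\lambda$ and $Z'\ge0$, we have $q\le|E|$. As $q$ is integral, $\|q\|_1\le\|E\|_2^2\le C_0^2kT$, so $q\in\mathcal Q$. Append the deletion of $v-q=\min(v,Z')$ to both streams. They are strict, and $0\le x=Z-v+q\le|N|+\lambda+1+|E|$. This gives \eqref{eq:goal}.

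\emph{The contradiction.} One estimate is correct for both $x$ and $x'$, so
\[
B-2C_0-\|E\|_2\ \le\ x'_i-x_i\ \le\ \eps(\|x\|_p+\|x'\|_p)\ \le\ \eps B+O(\lambda h)+3\eps\|E\|_p .
\]
By H\"older's inequality and \eqref{eq:params}, both $\|E\|_2$ and $\eps\|E\|_p$ are at most
\[
\max(1,h/\sqrt m)\cdot C_0k/\sqrt J\le C_0k/K.
\]
Also $\lambda\max(1,h)\le k/K$. Since $\eps\le\frac12$, we obtain $k/16\le B/2\le O(k/K)$, with a hidden constant independent of $K$. This is false for large $K$.

Hence $rS'>m/(2400J)$. In the first two cases, the original space $S$ satisfies $S'=O(1+kT/\ell)\,S$. Using $JkT=k^2$ and \eqref{eq:params},
\[
rS=\Omega\Big(\min\Big\{\frac mJ,\frac{m\ell}{k^2}\Big\}\Big)=\Omega\Big(\min\Big\{s,\frac{m\ell}{h^2}\Big\}\Big)=\Omega(S^*).
\]
In the third case $S'=O(1+kT\log(2m)/\ell)\,S$, and the same calculation loses a factor $O(\lambda^2\log2m)=O(\log^2n)$.
\end{proof}

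To handle lists, we make many different items heavy in streams that all end in the same state.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $K$ be a large integer depending on $c$, and let $C$ be large in terms of $K$. Put $\lambda=\lambda_n$ and
\[
m=\fl{S^\circ/(K^2\lambda)^{2/3}},\qquad J=K^2,\qquad T=\lceil\lambda\eps\sqrt m\,\rceil,\qquad M=\fl{c/\eps^2}+1 .
\]
The assumption on $S^\circ$ gives $m\ge\max(4M,J)$. Hence $\eps\sqrt m\ge1$ and $k\le mT\le2\lambda\eps m^{3/2}\le2L/K^2$.

Suppose the algorithm uses at most $m/(2400J)$ bits, and apply Lemma~\ref{lem:pair} with $\cE$ empty. Fix $(D,a,y)$ for which a good outcome has conditional probability at least $1/4$. The index $i$ is still uniform, so at least $m/4$ values of $i$ have a good outcome. Choose a set $\mathcal I$ of $M$ of them, with vectors
\[
Z^{(i)}=y-G^{(i)}-E^{(i)}+B_ie_i\qquad(i\in\mathcal I).
\]
The corresponding insertion streams all lead to the same state. Append to each the deletion of $d=\min_{i\in\mathcal I}Z^{(i)}$. The resulting streams are strict, have length at most $2(mT+k)\le L$, and produce the same list.

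Let $F=\max_{i\in\mathcal I}|E^{(i)}|$, so that $\|F\|_2\le\sqrt M\,C_0k/K$. The final vector $x^{(i)}=Z^{(i)}-d$ satisfies $0\le x^{(i)}\le B_ie_i+2\lambda+2F$. Since $\lambda\sqrt m\le k/(K^2\eps)$, this gives
\[
\|x^{(i)}\|_2\le B_i+O\big(k/(K\eps)\big).
\]
For any other $i'\in\mathcal I$, we also have
\[
x^{(i)}_i\ge Z^{(i)}_i-Z^{(i')}_i\ge B_i-2\lambda-2C_0k/K=B_i-O(k/K).
\]
As $B_i\ge k/8$ and $\eps\le\frac12$, it follows for large $K$ that $x^{(i)}_i\ge\eps\|x^{(i)}\|_2>0$. So the common list contains all $M>c/\eps^2$ items of $\mathcal I$, a contradiction.
\end{proof}

\begin{remark}
The restriction to one pass in Theorem~\ref{thm:main}(ii) is necessary. On strict streams, a deterministic sketch of $O(\phi^{-1}\log n)$ words returns $O(1/\phi)$ items that include every $j$ with $x_j\ge\phi\|x\|_1>0$~\cite{LNW18}. A second pass can count these items exactly. Taking $\phi=\eps/\sqrt L$ achieves \eqref{eq:pq} for $p=2$ with $O(\eps^{-1}\sqrt L\log n)$ words. So a second pass lowers the exponent of $L$ from $2/3$ to $1/2$ on strict streams, while on general streams no constant number of passes lowers it.
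\end{remark}

\section{Applications to Frequency Moments and Bounded Deletions}

\begin{proof}[Proof of Theorem~\ref{thm:fp}]
Take $m=n$, $J=K^2$ for a large integer $K$, and $T=\lceil n^{1/p}\rceil$. Use the general turnstile streams from the previous section. For a good outcome they have length $O(n^{1+1/p})$. By \eqref{eq:final}, their final vectors satisfy
\[
\|x\|_p\le(C_0+1)n^{1/p}=O(k/K^2),\qquad\|x'\|_p\ge x'_i\ge k/8-O(k/K).
\]
No number approximates both norms within a factor $2$. So the algorithm, repeated $O(1+kT/\ell)=O(1+n^{2/p}/\ell)$ times, must use more than $n/(2400Jr)$ bits.
\end{proof}

A stream has \emph{$\alpha$-bounded deletions} if its length is at most $\alpha\|x\|_1$, where $x$ is the final vector~\cite{JW18}. On such streams, $O(\alpha/\eps)$ counters suffice deterministically for $p=1$, and a matching lower bound was known for counter-based algorithms~\cite{ZAEM22}. Up to the word size, it holds for all algorithms.

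\begin{theorem}
Let $2\le\alpha\le1/\eps$ and $n\ge\alpha/\eps$. Every deterministic one-pass algorithm for $\eps$-$\ell_1$ heavy hitters on strict streams with $\alpha$-bounded deletions uses $\Omega(\alpha/\eps)$ bits.
\end{theorem}

\begin{proof}
Run the deterministic strict case of the proof of Theorem~\ref{thm:main} with $p=1$ and $L=\fl{\alpha^2/\eps}$. Here $S^*=\Theta(\alpha/\eps)$, so $m=\Omega(\alpha/\eps)$, and also $m<n$. Begin every stream with $\lceil2L/\alpha\rceil=O(m)$ insertions of item $n$. The streams now have $\alpha$-bounded deletions. The only change to the proof is the constant in \eqref{eq:goal}, which remains independent of $K$.
\end{proof}

\section{A Matching Algorithm for Streams of Every Length}

As in~\cite{KPW21}, we run Misra--Gries alongside a linear sketch. The sketch first removes the largest entries by sparse recovery. It then estimates the rest with an incoherent matrix, as in~\cite{NNW14}. Random column signs, as in~\cite{KW11}, make the same construction work for every $\delta$.

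\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $M=\lceil KS^*\log^3n\rceil$ for a large constant $K$. If $M\ge n$, store $x$. Otherwise, fix a matrix $\Phi\in\{\pm R^{-1/2}\}^{R\times n}$ with $R=O(M\log n)$ rows such that:
\begin{itemize}
\item distinct columns have inner product at most $M^{-1/2}$ in absolute value;
\item $\frac12\|v\|_2\le\|\Phi v\|_2\le2\|v\|_2$ for every $2M$-sparse $v$.
\end{itemize}
A random matrix has both properties with positive probability, by Hoeffding's inequality and~\cite{BDDW08}. Let $\Sigma_1,\Sigma_2$ be independent diagonal matrices of random signs. If $\delta=0$, take both to be the identity.

The algorithm maintains $\Phi\Sigma_1x$ and $\Phi\Sigma_2x$. It also runs Misra--Gries with $M$ counters on the insertions and, separately, on the deletions. Subtracting the two estimates gives $\bar x$ with $\|\bar x-x\|_\infty\le L/M$. The total space is $O(M\log n\log(nL))$ bits, as required.

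At the end, the algorithm finds an $M$-sparse $\hat u$ minimizing $\|\Phi\Sigma_1(x-\hat u)\|_2$ and computes
\[
\tilde x=\hat u+\Sigma_2\Phi^\top\Phi\Sigma_2(x-\hat u).
\]
It outputs $\hat x$, where $\hat x_j$ is the point of $[\bar x_j-L/M,\ \bar x_j+L/M]$ closest to $\tilde x_j$. This interval contains $x_j$, so
\begin{equation}\label{eq:clip}
\|\hat x-x\|_\infty\le\min\{2L/M,\ \|\tilde x-x\|_\infty\}.
\end{equation}

Write $x=u+\sum_{d\ge0}v_d$, where $u$ holds the $M$ entries of largest magnitude and $v_d$ holds those with ranks in $(m_d,2m_d]$, for $m_d=2^dM$. We keep only the nonzero blocks $v_d$. Their entries are at most $\theta_d=\|x\|_p\,m_d^{-1/p}$ in magnitude. Let $\ell'=\ell+3\ln(2n)$ and
\[
\Delta=\sum_d\theta_d\sqrt{m_d\min(m_d,\ell')}.
\]
We claim that $\|\tilde x-x\|_\infty=O(\Delta/\sqrt M)$ with probability at least $1-\delta$.

Any $m_d$ columns of $\Phi$ form a matrix of operator norm at most $2\sqrt{m_d/M}$, as one sees by splitting them into groups of $M$. So $\|\Phi\Sigma_1v_d\|_2$ is a convex function of the signs with Lipschitz constant $2\theta_d\sqrt{m_d/M}$, and it never exceeds $2\theta_dm_d/\sqrt M$. Its second moment is $\|v_d\|_2^2\le\theta_d^2m_d$. A convex $1$-Lipschitz function of random signs exceeds its median by more than $O(\sqrt{\ell'})$ with probability at most $2e^{-\ell'}$~\cite{Tal88}. Therefore, except with that probability,
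\[
\|\Phi\Sigma_1v_d\|_2=O\Big(\theta_d\sqrt{m_d}\,\big(1+\sqrt{\min(m_d,\ell')/M}\,\big)\Big).
\]
By the choice of $\hat u$, we have $\|u-\hat u\|_2\le2\|\Phi\Sigma_1(u-\hat u)\|_2\le4\|\Phi\Sigma_1(x-u)\|_2$. Summing over the blocks and using $m_d\ge M$ gives
\begin{equation}\label{eq:head}
\sqrt{\min(M,\ell')}\ \|u-\hat u\|_2=O(\Delta).
\end{equation}

Next, let $v$ be any vector with at most $m$ nonzero entries that is independent of $\Sigma_2$. Up to sign, each coordinate of $(\Sigma_2\Phi^\top\Phi\Sigma_2-I)v$ is a sum of at most $m$ independent signs, with a coefficient vector of norm at most $\|v\|_2/\sqrt M$. By Cauchy--Schwarz and Hoeffding's inequality, its magnitude is at most
\[
\sqrt{2\min(m,\ell')}\ \|v\|_2/\sqrt M,
\]
except with probability $2e^{-\ell'}$. Apply this to $u-\hat u$ and to each $v_d$. Since $\tilde x-x=(\Sigma_2\Phi^\top\Phi\Sigma_2-I)(x-\hat u)$, the claim follows from \eqref{eq:head} and a union bound over at most $2n^2$ events. When $\delta=0$ we have $\ell'=\infty$, and every bound we used holds for all choices of signs.

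It remains to compare the error with $\eps\|x\|_p$. If $2L/M\le\eps\|x\|_p$, we are done by \eqref{eq:clip}. Otherwise, consider a nonzero block $v_d$. Because $x$ is integral, $m_d\le\|x\|_0\le\min\{n,L,\|x\|_p^p\}$. So $m_d$ is admissible in \eqref{eq:Sstar}, and
\[
m_d\ge M>S^*,\qquad\frac L{\eps m_d^{1/p}}\ge\frac L{\eps\|x\|_p}>\frac M2>S^*.
\]
The remaining term of \eqref{eq:Sstar} must then be at most $S^*$, that is, $m_d^{1-2/p}\min(m_d,\ell)\le\eps^2S^*$. There are $O(\log n)$ blocks, and $\ell'=O(\ell\log n)$. Hence
\[
\Delta=O\big(\eps\|x\|_p\sqrt{S^*}\,\log^{3/2}n\big).
\]
For large $K$, the claim and \eqref{eq:clip} now give $\|\hat x-x\|_\infty\le\eps\|x\|_p$.
\end{proof}

\begin{thebibliography}{AHLW16}
\small
\bibitem[AHLW16]{AHLW16} Y.~Ai, W.~Hu, Y.~Li, and D.~P. Woodruff. New characterizations in turnstile streams with applications. In \emph{CCC}, 2016.
\bibitem[ALS21]{ALS21} R.~Alweiss, Y.~P. Liu, and M.~Sawhney. Discrepancy minimization via a self-balancing walk. In \emph{STOC}, 2021.
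\bibitem[BDDW08]{BDDW08} R.~Baraniuk, M.~Davenport, R.~DeVore, and M.~Wakin. A simple proof of the restricted isometry property for random matrices. \emph{Constr. Approx.}, 28, 2008.
\bibitem[BJKS04]{BJKS04} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.}, 68, 2004.
\bibitem[CCF04]{CCF04} M.~Charikar, K.~Chen, and M.~Farach-Colton. Finding frequent items in data streams. \emph{Theor. Comput. Sci.}, 312, 2004.
\bibitem[CK16]{CK16} A.~Chakrabarti and S.~Kale. Strong fooling sets for multi-player communication with applications to deterministic estimation of stream statistics. In \emph{FOCS}, 2016.
\bibitem[Eld13]{Eld13} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.}, 23, 2013.
\bibitem[FMTT18]{FMTT18} V.~Feldman, I.~Mironov, K.~Talwar, and A.~Thakurta. Privacy amplification by iteration. In \emph{FOCS}, 2018.
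\bibitem[Gan08]{Gan08} S.~Ganguly. Lower bounds on frequency estimation of data streams. In \emph{CSR}, 2008.
\bibitem[Gan09]{Gan09} S.~Ganguly. Deterministically estimating data stream frequencies. In \emph{COCOA}, 2009.
\bibitem[HLY19]{HLY19} K.~Hosseini, S.~Lovett, and G.~Yaroslavtsev. Optimality of linear sketching under modular updates. In \emph{CCC}, 2019.
\bibitem[JLY26]{JLY26} C.~Jiang, Y.~Liu, and H.~Yu. Turnstile streaming algorithms might (still) as well be linear sketches, for polynomial-length streams. arXiv:2604.22052, 2026.
\bibitem[JW18]{JW18} R.~Jayaram and D.~P. Woodruff. Data streams with bounded deletions. In \emph{PODS}, 2018.
\bibitem[KP20]{KP20} J.~Kallaugher and E.~Price. Separations and equivalences between turnstile streaming and linear sketching. In \emph{STOC}, 2020.
\bibitem[KPW21]{KPW21} A.~Kamath, E.~Price, and D.~P. Woodruff. A simple proof of a new set disjointness with applications to data streams. In \emph{CCC}, 2021. arXiv:2105.11338.
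\bibitem[KW11]{KW11} F.~Krahmer and R.~Ward. New and improved Johnson--Lindenstrauss embeddings via the restricted isometry property. \emph{SIAM J. Math. Anal.}, 43, 2011.
\bibitem[LNW14]{LNW14} Y.~Li, H.~L. Nguyen, and D.~P. Woodruff. Turnstile streaming algorithms might as well be linear sketches. In \emph{STOC}, 2014.
\bibitem[LNW18]{LNW18} Y.~Li, V.~Nakos, and D.~P. Woodruff. On low-risk heavy hitters and sparse recovery schemes. In \emph{APPROX/RANDOM}, 2018. arXiv:1709.02919.
\bibitem[LSS22]{LSS22} Y.~P. Liu, A.~Sah, and M.~Sawhney. A Gaussian fixed point random walk. In \emph{ITCS}, 2022.
\bibitem[MG82]{MG82} J.~Misra and D.~Gries. Finding repeated elements. \emph{Sci. Comput. Program.}, 2, 1982.
\bibitem[NNW14]{NNW14} J.~Nelson, H.~L. Nguyen, and D.~P. Woodruff. On deterministic sketching and streaming for sparse recovery and norm estimation. \emph{Linear Algebra Appl.}, 441, 2014.
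\bibitem[SWZ26]{SWZ26} W.~Swartworth, D.~P. Woodruff, and S.~Zhou. High probability streaming lower bounds for $F_2$ estimation. arXiv:2609.17286, 2026.
\bibitem[Tal88]{Tal88} M.~Talagrand. An isoperimetric theorem on the cube and the Kintchine--Kahane inequalities. \emph{Proc. Amer. Math. Soc.}, 104, 1988.
\bibitem[Tal96]{Tal96} M.~Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.}, 6, 1996.
\bibitem[ZAEM22]{ZAEM22} F.~Zhao, D.~Agrawal, A.~El~Abbadi, and A.~Metwally. SpaceSaving$^\pm$: an optimal algorithm for frequency estimation and frequent items in the bounded deletion model. \emph{Proc. VLDB Endow.}, 15, 2022.
\end{thebibliography}

\end{document}
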